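\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FWER}{\mathrm{FWER}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}

\title{Error control without the sample size restriction in adaptive three-arm non-inferiority trials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For three-arm trials with an unreliable reference treatment, Brannath, Scharpenberg and Schmidt let the observed reference effect decide whether the new treatment is tested for non-inferiority or for $\delta$-superiority over placebo. They proved control of the family-wise error rate for normal data with a known common variance, under a restriction on the sample sizes. We show that the restriction is unnecessary. The error rate is controlled for all sample sizes and all response distributions whenever the tests and the decision rule are monotone in the observations, and also for normal data with a pooled variance estimate. With a known variance and a threshold rule, the strategy is the best monotone procedure, and it has simultaneous confidence bounds that cost no power. For unknown, unequal variances we find the exact limit of validity. With Banerjee's tests, the error rate is controlled if and only if the squared $t$ quantile of the reference arm does not exceed its degrees of freedom. The same boundary governs Welch's test: at the one-sided 2.5\% level the adaptive choice causes no inflation with seven or more patients per arm, and it can do so with six reference patients.
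\end{abstract}

\section{Introduction}

Some established treatments separate from placebo in one trial and fail to do so in the next. A new treatment ($E$) that is non-inferior to such a reference ($R$) need not work at all, so a placebo arm ($P$) is added where this is ethically acceptable. Let $\mu_i$ be the mean response in arm $i$, with large values favourable, and put $\theta_{EP}=\mu_E-\mu_P$ and $\theta_{ER}=\mu_E-\mu_R$. For margins $\delta,\delta_N>0$, the null hypotheses of interest are
\[
H^S:\theta_{EP}\le 0,\qquad H^N:\theta_{ER}\le-\delta_N,\qquad H^\delta:\theta_{EP}\le\delta .
\]
The `gold standard' procedure of Koch and R\"ohmel \cite{KR} tests $H^S$ and then $H^N$. The hypothesis $H^\delta$ was put forward by Hauschke and Pigeot \cite{HP}. Brannath, Scharpenberg and Schmidt \cite{BSS} combined the three into an adaptive strategy:
\begin{enumerate}
\item Test $H^S$ at level $\alpha$, and stop unless it is rejected.
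\item Compare $R$ with $P$ by a pre-specified rule, the \emph{filter}. Test $H^N$ at level $\alpha$ if the reference appears strong, and $H^\delta$ at level $\alpha$ if it does not.
\end{enumerate}

The second hypothesis is selected with the data that are used to test it, so control of the family-wise error rate (FWER) needs a proof. The proof in \cite{BSS} assumes normal data with a known common variance $\sigma^2$, and its filter is the level-$\alpha$ test of $R$ against $P$. It shows that the strategy agrees with a hierarchical test if
\begin{equation}\label{cond}
z\,(s_{RP}+s_{ER}-s_{EP})\le\Delta:=\delta+\delta_N ,
\end{equation}
where $z=\Phi^{-1}(1-\alpha)$ and $s_{ij}=\sigma(n_i^{-1}+n_j^{-1})^{1/2}$. The authors ask whether the filter could be changed to avoid this condition. Scharpenberg and Brannath \cite{SB} later found one such filter by an intersection-union argument and gave simultaneous confidence bounds for it. For the original filter they proposed other bounds, which require larger trials. We know of no earlier guarantee for the original strategy outside \eqref{cond}, or with estimated variances.

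We show that no change of the filter is needed. A high reference mean makes it more likely that $H^N$ is selected and less likely that it is rejected. A high placebo mean acts in the same way on $H^\delta$. Selection therefore works against rejection in both branches, and the inequality of Harris \cite{Harris,EPW} turns this into a proof. Correlation inequalities have a long history in multiple testing \cite{Kimball}, and they were recently used to justify unadjusted large-sample inference after a pre-test \cite{CD}. The argument meets a real obstacle when each arm has its own variance estimate. A small sample variance in the reference arm favours both the selection and the rejection of $H^N$. We determine exactly when this opposing effect can inflate the error rate.

Section~\ref{sec:design} gives the general error bound. Section~\ref{sec:filter} treats the choice of filter, optimality and confidence bounds, and Section~\ref{sec:var} treats unequal variances. An example and a discussion follow. The proofs are in the Appendix.

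\section{Description of the test design}\label{sec:design}

All observations are independent, and $0<\alpha<1/2$. Let $\varphi_S,\varphi_N,\varphi_\delta\in\{0,1\}$ be tests of the three hypotheses. Let $F\in\{0,1\}$ be the filter, with $F=1$ for a strong reference. The adaptive strategy rejects
\[
H^S\text{ if }\varphi_S=1,\qquad H^N\text{ if }\varphi_SF\varphi_N=1,\qquad H^\delta\text{ if }\varphi_S(1-F)\varphi_\delta=1 .
\]
The trial is a \emph{success} if $H^N$ or $H^\delta$ is rejected. As in \cite{BSS}, the filter makes no confirmatory claim.

For a given distribution of the data, let $\alpha^*$ be the largest of those probabilities $\E\varphi_S$, $\E\varphi_N$, $\E\varphi_\delta$ that belong to true hypotheses, or $0$ if none is true. For level-$\alpha$ tests, $\alpha^*\le\alpha$. Our aim is the pair of inequalities
\begin{equation}\label{key}
\E[F\varphi_N]\le\E F\;\E\varphi_N,\qquad \E[(1-F)\varphi_\delta]\le\E(1-F)\;\E\varphi_\delta .
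\end{equation}
They say that the selected test keeps its level conditionally on the outcome of the filter. They also imply
\begin{equation}\label{fwer}
\FWER\le\alpha^* .
\end{equation}
Indeed, if $H^S$ is true, any rejection requires $\varphi_S=1$. If it is false, adding the inequalities that belong to true hypotheses gives $\FWER\le\{\E F+\E(1-F)\}\alpha^*=\alpha^*$.

\begin{theorem}\label{thm:mono}
Suppose that
\begin{itemize}
\item $\varphi_N$ uses arms $E$ and $R$ only and is nonincreasing in each reference observation;
\item $\varphi_\delta$ uses arms $E$ and $P$ only and is nonincreasing in each placebo observation;
\item $F$ uses arms $R$ and $P$ only, and is nondecreasing in each reference observation and nonincreasing in each placebo observation.
\end{itemize}
Then \eqref{key} and \eqref{fwer} hold for all sample sizes, margins and response distributions.
\end{theorem}

The theorem covers $z$-tests with known variances, equal or not, together with each of the four filters of \cite{BSS}. It also covers Mann--Whitney tests on shifted samples, and tests for binary endpoints whose rejection regions are monotone in the two response counts.

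Now let the data be normal with a common variance, and let $X_i$ be the mean of arm $i$. The usual lower confidence bounds are
\[
\ell_{EP}=X_E-X_P-zs_{EP},\qquad \ell_{ER}=X_E-X_R-zs_{ER},
\]
and the three tests reject if $\ell_{EP}\ge0$, $\ell_{ER}\ge-\delta_N$ and $\ell_{EP}\ge\delta$, respectively. Write $t_\alpha(\nu)$ for the upper $\alpha$ quantile of Student's distribution. In the \emph{pooled version}, $z\sigma$ is replaced by $t_\alpha(n_E+n_R+n_P-3)S$, where $S^2$ is the variance estimate pooled over the three arms.

\begin{corollary}\label{cor:normal}
Let $F$ be a function of $(X_R,X_P,S)$ that is nondecreasing in $X_R$ and nonincreasing in $X_P$. With known $\sigma$ or in the pooled version, the maximal FWER equals $\alpha$, whatever the sample sizes.
\end{corollary}

\section{Filter options}\label{sec:filter}

In this section the data are normal with a known common variance. Put $D=X_R-X_P$. Filters 1 to 4 of \cite{BSS} are \emph{threshold filters} $F=\ind{D\ge c}$, with $c=zs_{RP}$, $\delta+zs_{RP}$, $2\delta$ and $3\delta/2$. Define
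\[
c^*=\Delta+z(s_{EP}-s_{ER}).
\]
For filter 1, condition \eqref{cond} reads $c\le c^*$. We call a hierarchical test successful if it rejects the hypothesis that the filter selects.

We also compare the strategy with all \emph{monotone competitors}. These are non-randomized procedures, based on the differences of the means, with two properties. First, they reject $H^N$ only if $F=1$ and $H^\delta$ only if $F=0$, and either one only together with $H^S$. Second, a rejection of $H^N$ persists when $X_E$ increases or $X_P$ decreases, and a rejection of $H^S$ or $H^\delta$ persists when $X_E$ increases or $X_R$ decreases. With a threshold filter, the adaptive strategy belongs to this class.

\begin{theorem}\label{thm:filter}
Let $F=\ind{D\ge c}$ in parts (a) and (b).
\begin{enumerate}
\item[(a)] If $c\le c^*$, the adaptive strategy succeeds on the same samples as the hierarchical test $H^S\to H^N\to H^\delta$. If $c>c^*$, it has a strictly larger success probability than that test for all means, and it succeeds on the same samples as the hierarchical test $H^S\to H^\delta\to H^N$.
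\item[(b)] If a monotone competitor has $\FWER\le\alpha$ for all means, then each of its rejections is also made by the adaptive strategy.
\item[(c)] Let $F=f(D)$ for a fixed measurable $f:\mathbb R\to\{0,1\}$. If $\FWER\le\alpha$ for all means, sample sizes and margins, then $f$ agrees almost everywhere on $(0,\infty)$ with a nondecreasing function.
\end{enumerate}
\end{theorem}

The first assertion of (a) is the result of \cite{BSS}. The second explains the role of \eqref{cond}: it decides only which of two valid hierarchies the strategy imitates. Both cases occur. For $(n_E,n_R,n_P)=(532,67,529)$, $\sigma=0.5$, $\delta=\delta_N=0.1$ and $\alpha=0.025$, a design tabulated in \cite{BSS}, we have $c^*=0.133$. The four thresholds are $0.127$, $0.227$, $0.200$ and $0.150$, so filters 2 to 4 fall under the second case. Part (b) adapts the classical optimality argument for the min test \cite{Lehmann,LM}. Part (c) shows that monotonicity of the filter cannot be dropped.

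Every threshold filter also has simultaneous confidence bounds. Put
\[
d=c+z(s_{ER}-s_{EP}),\qquad M=\min\{\ell_{EP},\ \ell_{ER}+d\},
\]
and
\[
(L_{EP},L_{ER})=\begin{cases}(\ell_{EP},\,-\infty)&\text{if }\ell_{EP}<0,\\ (\max\{0,M\},\,M-d)&\text{if }\ell_{EP}\ge0.\end{cases}
\]

\begin{theorem}\label{thm:sci}
We have $\PP(\theta_{EP}>L_{EP},\ \theta_{ER}>L_{ER})\ge1-\alpha$. Once $H^S$ is rejected, the bound for the selected comparison is the unadjusted one: $L_{ER}=\ell_{ER}$ if $F=1$, and $L_{EP}=\ell_{EP}$ if $F=0$. The same holds in the pooled version, where $c$ may depend on $S$.
\end{theorem}

The construction is that of Scharpenberg and Brannath \cite{SB}, who build on Hsu and Berger \cite{HB} and take $d=\delta_N$. Our addition is that a suitable shift $d$ makes \emph{any} threshold filter an intersection-union filter. In particular, filter 1 can be accompanied by simultaneous bounds with no loss of success probability.

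\section{Accounting for unknown and unequal variances}\label{sec:var}

Let the responses in arm $i$ be $N(\mu_i,\sigma_i^2)$, with unrestricted unknown variances and $n_i\ge2$. Put $\nu_i=n_i-1$ and $u_i=S_i/\sqrt{n_i}$, where $S_i^2$ is the sample variance. Each comparison now has a critical value $C_{ij}=C_{ij}(u_i,u_j)$:
\begin{align*}
\varphi_S&=\ind{X_E-X_P\ge C_{EP}},& \varphi_\delta&=\ind{X_E-X_P-\delta\ge C_{EP}},\\
\varphi_N&=\ind{X_E-X_R+\delta_N\ge C_{ER}},& F&=\ind{X_R-X_P-c_0\ge C_{RP}}.
\end{align*}
The choices $c_0=0$ and $c_0=\delta$ give filters 1 and 2. These rules are in general not monotone in the single observations, so Theorem~\ref{thm:mono} does not apply. The following criterion takes its place.

\begin{theorem}\label{thm:lip}
Suppose that the critical values are nondecreasing in $u_R$ and $u_P$. Suppose also that $C_{ER}$ and $C_{RP}$ are Lipschitz in $u_R$, uniformly in their other argument, with constants $k_N$ and $k_F$ such that
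\[
k_Nk_F\le\nu_R .
\]
Then \eqref{key} and \eqref{fwer} hold for all means and variances.
\end{theorem}

We apply this to two standard tests. Banerjee's test \cite{Ban} uses
\[
C_{ij}=\{t_\alpha(\nu_i)^2u_i^2+t_\alpha(\nu_j)^2u_j^2\}^{1/2}
\]
and has level $\alpha$ for all variances. Welch's test \cite{Welch} uses
\[
C_{ij}=t_\alpha(\hat\nu)\,(u_i^2+u_j^2)^{1/2},\qquad \frac1{\hat\nu}=\frac{w^2}{\nu_i}+\frac{(1-w)^2}{\nu_j},\qquad w=\frac{u_i^2}{u_i^2+u_j^2}.
\]
Its level is only approximately $\alpha$, so the appropriate requirement is \eqref{fwer}: the adaptive choice should add nothing to the error rate of the individual tests.

\begin{theorem}\label{thm:sharp}
Fix the sample sizes, the margins and $c_0<\Delta$.
\begin{enumerate}
\item[(a)] Use Banerjee's test at level $\alpha$ for the hypotheses and at level $\gamma\in(0,1/2)$ for the filter. Then $\FWER\le\alpha$ for all means and variances if and only if
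\[
t_\alpha(\nu_R)\,t_\gamma(\nu_R)\le\nu_R .
\]
\item[(b)] Use Welch's test at level $\alpha\le0.025$ throughout, and let $t_\alpha(\nu_i)^2\le\nu_i$ for $i=E,P$. Then $\FWER\le\alpha^*$ for all means and variances if and only if
\[
t_\alpha(\nu_R)^2\le\nu_R .
\]
\item[(c)] In (a) with $\gamma=\alpha$, the supremum of the FWER is $(2+o(1))\alpha$ as $\alpha\to0$.
\end{enumerate}
\end{theorem}

The inequality $t_\alpha(n-1)^2\le n-1$ holds exactly for $n\ge7$ at $\alpha=0.025$, for $n\ge10$ at $\alpha=0.01$, and for $n\ge12$ at $\alpha=0.005$. Unlike \eqref{cond}, it involves neither the margins nor the variances, and every realistic trial satisfies it. By (c), a reference arm that is much too small for the chosen level can nearly double the error rate. By (a), validity can always be restored by relaxing the level $\gamma$ of the filter.

Theorem~\ref{thm:lip} also covers two-sample $t$-tests that pool only the two arms being compared. For the comparison of $R$ with arm $j$, the Lipschitz constant $k$ satisfies
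\[
\frac{k^2}{\nu_R}=t_\alpha(n_R+n_j-2)^2\,\frac{n_R+n_j}{n_j(n_R+n_j-2)} .
\]
At $\alpha=0.025$ this is below $1$ once every arm has at least six patients.

\section{Example}

We return to the depression trial of Higuchi et al.\ \cite{Hig}, with the summary data given in \cite{BSS}. The mean improvements (standard deviations) were $10.2$ $(6.1)$ under duloxetine, $9.4$ $(6.9)$ under paroxetine and $8.3$ $(5.8)$ under placebo. The arms had $147$, $148$ and $145$ patients. We take $\delta=\delta_N=2.5$, $\alpha=0.025$ and filter 1.

Banerjee's critical values are $C_{EP}=1.38$, $C_{ER}=1.50$ and $C_{RP}=1.47$. Since $1.9>1.38$, the hypothesis $H^S$ is rejected. Since $1.1<1.47$, the filter selects $H^\delta$, which is retained. These are the decisions reached in \cite{BSS}. By Theorem~\ref{thm:sharp}(a), they now carry a finite-sample guarantee although the three variances were estimated.

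Under a common variance we obtain $S=6.29$, $\ell_{EP}=0.45$, $\ell_{ER}=-0.64$ and $d=1.44$. Theorem~\ref{thm:sci} gives the simultaneous 97.5\% bounds $\theta_{EP}>0.45$ and $\theta_{ER}>-0.98$. The selected comparison needs no adjustment, and the other one still receives a useful bound.

\section{Summary and discussion}

The adaptive strategy of \cite{BSS} can be used as it stands, without checking \eqref{cond} and without reference to a hierarchical test. For monotone tests and filters this holds for any endpoint. For normal data it remains true with a pooled variance estimate. With separate estimates, one restriction is left, and it is sharp: at the usual level, the reference arm needs seven patients.

Our finite-sample results for studentized tests rely on normality. For Welch's test we have not determined what happens when only the experimental or the placebo arm is very small. For $0.025<\alpha\le0.15$, our proof of sufficiency in Theorem~\ref{thm:sharp}(b) needs the extra assumption that all $\nu_i\ge6$. Simultaneous bounds under unequal variances and group sequential versions of the strategy remain to be studied.

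\appendix

\section{Monotone tests and filters}

We use Harris's inequality in the following form \cite{Harris,EPW}. If $\xi$ has independent real components, $f$ is bounded and nondecreasing in each of them, and $g$ is bounded and nonincreasing in each of them, then $\E[f(\xi)g(\xi)]\le\E f(\xi)\,\E g(\xi)$.

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $Y_i$ denote the data of arm $i$. Given $Y_E$ and $Y_P$, Harris's inequality applied to $Y_R$ yields
\begin{equation}\label{harris}
\E[F\varphi_N\mid Y_E,Y_P]\le\E[F\mid Y_P]\;\E[\varphi_N\mid Y_E].
\end{equation}
The two factors are independent, so taking expectations gives the first inequality in \eqref{key}. For the second, condition on $Y_E$ and $Y_R$, and note that $1-F$ is nondecreasing and $\varphi_\delta$ is nonincreasing in $Y_P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
The three means and $S$ are independent. Given $S$, apply Theorem~\ref{thm:mono} with the means as observations. The test of any true hypothesis has conditional rejection probability at most $\alpha$ if $\sigma$ is known. In the pooled version it is at most $1-\Phi(tS/\sigma)$, where $t$ is the quantile used, and this has expectation $\alpha$. Hence $\FWER\le\alpha$. Equality holds when $\theta_{EP}=0$.
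\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
(a) We have
\[
(\ell_{EP}-\delta)-(\ell_{ER}+\delta_N)=D-c^* .
\]
If $c\le c^*$, then $\varphi_\delta=1$ implies $\varphi_N=1$ on $\{F=0\}$. If $c>c^*$, then $\varphi_N=1$ implies $\varphi_\delta=1$ on $\{F=1\}$. This gives the two equivalences. A success of the hierarchy $H^S\to H^N\to H^\delta$ is always a success of the adaptive strategy. For $c>c^*$, only the latter succeeds on the set $\{c^*<D<c,\ 0\le\ell_{EP}-\delta<D-c^*\}$, which has positive probability.

(b) Suppose that the competitor rejects $H^N$ at a sample with $X_E-X_R=x$, $D=x'$ and $\ell_{ER}<-\delta_N$. By monotonicity it rejects $H^N$ on $\{X_E-X_R\ge x,\ D\ge x'\}$. Let $\theta_{ER}=-\delta_N$ and $\mu_P\to-\infty$. The probability of this set tends to $\PP(X_E-X_R\ge x)>\alpha$, a contradiction. So rejection of $H^N$ requires $\varphi_N=1$. In the same way, with $\mu_R\to-\infty$, rejection of $H^S$ requires $\varphi_S=1$ and rejection of $H^\delta$ requires $\varphi_\delta=1$. The first property of competitors completes the proof.

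(c) Take $n$ patients per arm, $s=\sigma\sqrt{2/n}$, and $\theta_{EP}=-\theta_{ER}=\delta=\delta_N=\Delta/2$. Then $D=\Delta+sZ$, and the $z$-statistics for $H^N$ and $H^\delta$ are $(\sqrt3U-Z)/2$ and $(\sqrt3U+Z)/2$, with independent standard normal $U$ and $Z$. The function $k(Z)=\E[\varphi_N-\varphi_\delta\mid Z]$ is bounded, odd and strictly decreasing, and it does not depend on $n$ or $\Delta$. Since $\FWER\ge\alpha+\E[Fk(Z)]-\PP(\varphi_S=0)$, the assumption gives
\[
\E[f(\Delta+sZ)k(Z)]\le\Phi\{z-\Delta/(2s)\}.
\]
Integrate over $\Delta$ against a smooth $\psi\ge0$ with compact support in $(0,\infty)$. As $n\to\infty$, the right side is $o(s)$ and the left side is
\[
\int f(x)\,\E[\psi(x-sZ)k(Z)]\,dx=-s\,\E[Zk(Z)]\int f\psi'+O(s^2).
\]
As $\E[Zk(Z)]<0$, we obtain $\int f\psi'\le0$ for all such $\psi$. Thus $f$ has a nonnegative distributional derivative on $(0,\infty)$.
\end{proof}

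\begin{proof}[Proof of Theorem~\ref{thm:sci}]
The identity $\ell_{EP}-(\ell_{ER}+d)=D-c$ shows that $M=\ell_{ER}+d$ if $F=1$ and $M=\ell_{EP}$ if $F=0$. This proves the statement on the selected bound.

If $\theta_{EP}\le0$, both parameters are covered on the event $\{\ell_{EP}<\theta_{EP}\}$. If $\theta_{EP}>0$, both are covered when $M<\min\{\theta_{EP},\theta_{ER}+d\}$. This follows from $\ell_{EP}<\theta_{EP}$ if the minimum is $\theta_{EP}$, and from $\ell_{ER}<\theta_{ER}$ otherwise. In each case coverage is implied by a single event of probability $1-\alpha$. In the pooled version, argue given $S$. Then $d$ is constant, and both events have conditional probability $\Phi(tS/\sigma)$, whose expectation is $1-\alpha$.
\end{proof}

\section{Separately estimated variances}

Put $\omega_i=\sigma_i/\sqrt{n_i}$. We can write $X_i=\mu_i+\omega_iZ_i$ and $u_i=\omega_i\chi_i/\sqrt{\nu_i}$. Here $Z_i$ is standard normal, $\chi_i$ has the chi distribution with $\nu_i$ degrees of freedom, and all six variables are independent.

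\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Given arms $E$ and $R$, the function $1-F$ is nondecreasing and $\varphi_\delta$ is nonincreasing in the independent variables $X_P$ and $u_P$. The second inequality in \eqref{key} follows as before.

For the first, write $\chi_R=H(V)$, where $V$ is standard normal, $H=G^{-1}\circ\Phi$, and $G$ is the distribution function of $\chi_R$. Then $0\le H'\le1$. This is a special case of Caffarelli's contraction theorem \cite{Caf}, and it has a short direct proof. Let $x=H(v)$. The laws of $\chi_R$ and $N(x-v,1)$ give the same mass to $(-\infty,x]$, and the ratio of the first density to the second is log-concave. If this ratio were below $1$ at $x$, it would be below $1$ on a whole half-line ending at $x$, which is impossible. Hence $G'(x)\ge\Phi'(v)$, that is, $H'(v)\le1$.

Choose $\lambda>0$ with $k_F/\sqrt{\nu_R}\le\lambda$ and $k_N/\sqrt{\nu_R}\le1/\lambda$. Given arms $E$ and $P$, we have
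\[
F=\ind{Z_R-\psi_F(V)\ge0},\qquad \varphi_N=\ind{Z_R+\psi_N(V)\le0},
\]
where $\psi_F$ and $\psi_N$ are nondecreasing with Lipschitz constants at most $\lambda$ and $1/\lambda$. Now rotate the coordinates:
\[
(Z_R,V)=\xi_1\,(1,-\lambda)+\xi_2\,(\lambda,1).
\]
The two directions are orthogonal, so $\xi_1$ and $\xi_2$ are independent. Along $(1,-\lambda)$, the slopes of $Z_R-\psi_F(V)$ and $Z_R+\psi_N(V)$ are $1+\lambda\psi_F'\ge0$ and $1-\lambda\psi_N'\ge0$. Along $(\lambda,1)$, they are $\lambda-\psi_F'\ge0$ and $\lambda+\psi_N'\ge0$. So $F$ is nondecreasing and $\varphi_N$ is nonincreasing in $(\xi_1,\xi_2)$. Harris's inequality gives \eqref{harris}, and hence \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Sufficiency.} Banerjee's critical values are nondecreasing, with $k_N=t_\alpha(\nu_R)$ and $k_F=t_\gamma(\nu_R)$, so Theorem~\ref{thm:lip} applies in (a). In (b), the inequality $t_\alpha(\nu_i)^2\le\nu_i$ forces $\nu_i\ge6$, because $t_{0.025}(5)>\sqrt5$. By Lemma~\ref{lem:welch} below, Theorem~\ref{thm:lip} applies with $k_N=k_F=\sqrt{\nu_R}$.

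\emph{Necessity.} We treat both tests together, with $\gamma=\alpha$ in (b). Put $\lambda_N=t_\alpha(\nu_R)/\sqrt{\nu_R}$ and $\lambda_F=t_\gamma(\nu_R)/\sqrt{\nu_R}$, and suppose that $\lambda_N\lambda_F>1$. Take $\theta_{EP}=\delta$ and $\theta_{ER}=-\delta_N$. For $x>0$, let
\[
\omega_R=(\Delta-c_0)/x,\qquad \omega_P=\eta,\qquad \omega_E=\eta^2,\qquad \eta\to0 .
\]
For either test, $C_{ij}/u_i$ tends to the $t$ quantile with $\nu_i$ degrees of freedom as $u_j/u_i\to0$. Hence, almost surely, $\varphi_S\to1$, $\varphi_N\to\mathbf 1_A$ and $1-F\to\mathbf 1_B$, where
\[
A=\{Z_R+\lambda_N\chi_R\le0\},\qquad B=\{\lambda_F\chi_R-Z_R>x\},\qquad \PP(A)=\alpha .
\]
Moreover, $\varphi_\delta$ tends to the indicator of an event of probability $\alpha$ that involves only $(Z_P,\chi_P)$. Therefore $\alpha^*\to\alpha$ and
\begin{equation}\label{limit}
\FWER\to\alpha+\alpha\PP(B)-\PP(A\cap B).
\end{equation}

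It remains to find $x$ with $\PP(A\mid B)<\alpha$. Write $(Z_R,\chi_R)=W(\cos\vartheta,\sin\vartheta)$. The radius $W$ is chi distributed with $n_R$ degrees of freedom. It is independent of $\vartheta$, which has a positive density on $(0,\pi)$. The event $A$ restricts $\vartheta$ to a closed interval, and $B=\{Wh(\vartheta)>x\}$ with $h(\vartheta)=\lambda_F\sin\vartheta-\cos\vartheta$. The function $h$ is maximal only in the direction $(-1,\lambda_F)$, which lies outside $A$ because $\lambda_N\lambda_F>1$. So there are $0<h_0<h_1$ with $h(\vartheta)\le h_0$ on $A$ and $\PP\{h(\vartheta)>h_1\}>0$. Then
\[
\PP(A\mid B)\le\frac{\PP(W>x/h_0)}{\PP\{h(\vartheta)>h_1\}\,\PP(W>x/h_1)}\to0\qquad(x\to\infty).
\]
For large $x$ and then small $\eta$, the FWER exceeds both $\alpha$ and $\alpha^*$.

\emph{Part (c).} Bonferroni's inequality gives $\FWER\le2\alpha$. For the lower bound we use \eqref{limit} with $\lambda_F=\lambda_N$. On $A$ we have $\lambda_F\chi_R-Z_R\le-2Z_R\le2W$, so $\PP(A\cap B)\le\alpha\PP(W>x/2)$. For fixed $x$, we have $\PP(B)\to1$ as $\alpha\to0$. Thus $\liminf_{\alpha\to0}\sup\FWER/\alpha\ge2-\PP(W>x/2)$. Now let $x\to\infty$.
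\end{proof}

\section{The slope of Welch's critical value}

Let $\alpha\le0.15$ and write $t(\nu)=t_\alpha(\nu)$ for real $\nu>0$, so that $t(\nu)>z>1$. Define
\[
\varepsilon(\nu)=-\nu\,t'(\nu)/t(\nu).
\]

\begin{lemma}\label{lem:t}
The function $\varepsilon$ is nonnegative and nonincreasing. If $m\ge6$ and $t(m)^2\le m$, then $4\varepsilon(\nu)\le m/\nu$ for all $\nu\ge m$.
\end{lemma}

\begin{proof}
Let $T$ have Student's distribution with $\nu=2a$ degrees of freedom. Then $\log(1+T^2/\nu)$ has a density $f(y)\propto e^{-ay}(1-e^{-y})^{-1/2}$ on $(0,\infty)$. Denote its mean by $\bar y$, so that $\partial_af=(\bar y-y)f$. For $y>0$, put
\[
b=\frac1{e^y-1},\qquad g=yb,\qquad \kappa=\frac1{f(y)}\int_y^\infty(x-\bar y)f(x)\,dx,\qquad \rho=a\kappa-y .
\]
Primes on these functions are derivatives in $y$. We have $b'=-b(1+b)$ and $g'=b(1-g)-g$. The function $g$ is convex and decreases from $1$ to $0$.

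The point $y_\nu=\log\{1+t(\nu)^2/\nu\}$ is the upper $2\alpha$ quantile of $f$. Implicit differentiation gives $dy_\nu/da=-\kappa(y_\nu)$. Using $t(\nu)^2=\nu(e^{y_\nu}-1)$, we obtain, at $y=y_\nu$,
\begin{equation}\label{eps}
\nu\,\frac{dy_\nu}{d\nu}=-(y+\rho),\qquad 1+2\varepsilon(\nu)=(1+b)(y+\rho).
\end{equation}

Let $\mathcal D\zeta=(\zeta f)'/f=\zeta'-(a+b/2)\zeta$. We use the following principle three times.
\begin{quote}
$(*)$ If $\zeta f$ vanishes at $0$ and at $\infty$, and $\mathcal D\zeta$ is nonincreasing, then $\zeta\ge0$.
\end{quote}
It holds because $(\zeta f)'$ can change sign only from plus to minus. The boundary condition is met by $y$, $1-g$, $\kappa$ and $\partial_a\kappa$. For the last two, note that $\kappa f$ and $\partial_a(\kappa f)$ are tail integrals of exponentially decaying functions with total integral zero.

\emph{Step 1: $\rho\ge0$.} From $\mathcal D\kappa=\bar y-y$ we get
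\begin{equation}\label{ode}
\mathcal D\rho=a\bar y-1+g/2,
\end{equation}
which is decreasing, so $(*)$ applies. By \eqref{eps}, $\varepsilon\ge0$, and both $y_\nu$ and $\nu y_\nu$ are nonincreasing in $\nu$. These monotonicity properties are known; see \cite{Ask}.

\emph{Step 2: $\rho\le(1-g)/\nu$.} By \eqref{ode},
\[
\mathcal D\Bigl(\frac{1-g}{\nu}-\rho\Bigr)=\frac12-a\bar y-\frac{J}{4a},\qquad J=3b(1-g)-2g .
\]
By $(*)$ it suffices to show $J'\ge0$. With $x=e^y-1$,
\[
J'=b(1+b)(1+3b)\Bigl\{2\log(1+x)-\frac{x(5x+6)}{(x+1)(x+3)}\Bigr\}.
\]
The expression in braces vanishes at $x=0$ and has derivative $2x^3/\{(x+1)(x+3)\}^2\ge0$.

\emph{Step 3: $\rho'\ge0$ and $\partial_a\rho\le0$.} Differentiating \eqref{ode} in $y$ gives $\mathcal D\rho'=(g'+b'\rho)/2\le0$. So $\rho'f$ is nonincreasing. By \eqref{ode} it tends to $0$ at infinity, and hence $\rho'\ge0$. Differentiating \eqref{ode} in $a$ gives $\mathcal D(-\partial_a\rho)=-\rho-\partial_a(a\bar y)$. This is nonincreasing in $y$, so $\partial_a\rho\le0$ by $(*)$.

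\emph{Step 4: $\varepsilon$ is nonincreasing.} By Step 3, $(1+b)(y+\rho)$ is nonincreasing in $a$ for fixed $y$. By Steps 2 and 3, its derivative in $y$ is
\[
(1+b)(1-g+\rho'-b\rho)\ge(1+b)(1-g)(1-b/\nu).
\]
At $y=y_\nu$ this is nonnegative, because $b/\nu=t(\nu)^{-2}<1$. As $y_\nu$ is nonincreasing, the claim follows from \eqref{eps}.

\emph{Step 5: the bound.} The function $K=y+g=(1+b)y$ is convex and increasing, with $K(0+)=1$ and $K'=(1+b)(1-g)$. By \eqref{eps} and Step 2,
\[
2\varepsilon(\nu)\le K(y_\nu)-1+K'(y_\nu)/\nu .
\]
Put $r=m/\nu\le1$. Step 1 gives $y_\nu\le ry_m\le r\log2$. Since $K(\log2)=2\log2$ and $K'(\log2)=2(1-\log2)$, convexity yields
\[
2\varepsilon(\nu)\le r\Bigl\{2\log2-1+\frac{2(1-\log2)}{6}\Bigr\}<0.49\,r . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:welch}
Let $\nu_k\ge6$ and $t(\nu_k)^2\le\nu_k$ for $k=i,j$. Then Welch's critical value satisfies $0\le\partial C_{ij}/\partial u_i\le\sqrt{\nu_i}$ for all $u_i,u_j>0$.
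\end{lemma}

\begin{proof}
Put $\varepsilon=\varepsilon(\hat\nu)$ and $p=w\hat\nu/\nu_i$. From $\partial w/\partial u_i=2w(1-w)/u_i$ we get $\partial\log\hat\nu/\partial u_i=-4w(p-1)/u_i$. Therefore
\[
\frac{\partial C_{ij}}{\partial u_i}=t(\hat\nu)\sqrt w\,\{1+4\varepsilon(p-1)\}.
\]
Since $\hat\nu\ge\min\{\nu_i,\nu_j\}$, Lemma~\ref{lem:t} gives $0\le4\varepsilon\le1$ and $t(\hat\nu)^2\le\hat\nu$. So the derivative is nonnegative, and for $p\le1$ it is at most $\sqrt{\hat\nu w}\le\sqrt{\nu_i}$.

Now let $p>1$, so that $q=\sqrt{\hat\nu/\nu_i}>1$. The inequality $1/\hat\nu\ge w^2/\nu_i$ gives $w\le1/q$ and $p\le q$. Because $\varepsilon(\cdot)$ is nonincreasing, $t(\hat\nu)\le t(\nu_i)\,q^{-2\varepsilon}$. Lemma~\ref{lem:t} with $m=\nu_i$ gives $4\varepsilon\le1/q$. Hence
\begin{align*}
\log\frac{\partial C_{ij}/\partial u_i}{t(\nu_i)}
&\le4\varepsilon\Bigl(q-1-\frac12\log q\Bigr)-\frac12\log q\\
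&\le\frac1q\Bigl(q-1-\frac{q+1}{2}\log q\Bigr)\le0,
\end{align*}
where we used $2(q-1)/(q+1)\le\log q\le q-1$. So the derivative is at most $t(\nu_i)\le\sqrt{\nu_i}$.
\end{proof}

\end{document}
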